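\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Sing}{\mathcal S}
\newcommand{\hM}{\hat M}
\newcommand{\hF}{\hat F}
\newcommand{\Mout}{M_r^{\mathrm{out}}}

\title{A short proof of ergodicity of asymmetric lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Hasselblatt proved that sufficiently asymmetric lemon billiards have a uniformly hyperbolic return map and are ergodic. We give a short proof of their theorem. It requires no exceptional parameters and gives an explicit bound on the ratio of the radii. In the coordinates of oriented lines, one formula shows that the derivative of the return map is, up to sign, a uniformly positive matrix. The same formula aligns the singularity curves. Ergodicity then follows by a direct Hopf argument.
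\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We give a short proof that asymmetric lemon billiards are ergodic. The table is the intersection of two disks with radii $r<R$. Its boundary consists of a major arc $\Gamma_r$ of the small circle and a nearly flat arc $\Gamma_R$ of the large one. These meet at two corners $A$ and $B$, which subtend an angle $2\phi_*$ at the center of the small circle.

For $R=\infty$ the table is a truncated disk, which is ergodic by the defocusing mechanism of Bunimovich \cite{Bun79}. For finite $R$ it is strictly convex, and the usual criteria for hyperbolicity \cite{Woj86} fail. Chen, Mohr, Zhang and Zhang \cite{CMZZ} observed ergodicity numerically. Nonuniform hyperbolicity for large $R$ was proved by Bunimovich, Zhang and Zhang \cite{BZZ} for $\phi_*<\pi/6$, and by Jin and Zhang \cite{JZ} for $\phi_*<\pi/2$. Building on \cite{JZ}, Fan and Hasselblatt \cite[Theorem A]{FH25} obtained the four conclusions below for almost every $\phi_*\in(0,\tan^{-1}(1/3))$ and all $R$ beyond a threshold $R_{\mathrm{HF}}(r,\phi_*)$. The present form of their work is \cite{FH26a,FH26b}, where they also prove the Bernoulli property.

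Let $\phi$ be the angular position of a collision and $\theta$ its angle with the tangent. Let $\hM$ be the section of next-to-last or sole collisions with $\Gamma_r$ (Notation~\ref{not:runs}), and let $\hF$ be the return map to $\hM$.

\begin{ltheorem}\label{thm:main}
Let $0<\phi_*\le 3/4$ and $R\ge 150\,r/\sin\phi_*$. Then:
\begin{enumerate}
\item The half-quadrant cones $C_x=\{(d\phi,d\theta)\mid d\theta/d\phi\in[0,1]\}$ are strictly invariant under $\hF$.
\item There are $c_0>0$ and $\Lambda>1$ such that $D\hF^n$ expands the Euclidean length of every nonzero $dx\in C_x$ by more than $c_0\Lambda^n$, for all nonsingular $x\in\hM$ and $n\in\mathbb N$.
\item The singularity curves are properly aligned: in $\hM$, past singularity curves are tangent to the interior of $C_x$, and future singularity curves are tangent to the complement of $C_x$.
\item The billiard map is ergodic.
\end{enumerate}
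\end{ltheorem}

Since $\tan^{-1}(1/3)<3/4$, this contains the theorem of \cite{FH25}. No value of $\phi_*$ is excluded, and the threshold is explicit; in \cite{FH25,FH26a} it is at least $30000\,r/\sin^2\phi_*$ and has no closed form.

The proof in \cite{FH25,FH26a} measures expansion in the p-metric, which can contract when an orbit meets $\Gamma_R$ almost tangentially. That loss is bounded case by case and then recovered by comparing orbits with those of the truncated disk. The comparison is what excludes some angles. We measure expansion by the quadratic form of the cone instead. This form never decreases from one return to the next, so there is no loss to recover. For ergodicity, \cite{FH25,FH26b} modify the local ergodic theorem of \cite{DMM}. Here the exponential estimate and the low dimension make a direct argument short. Apart from standard ergodic theory, we use only the Katok--Strelcyn theorem on local unstable manifolds and the fact that a semialgebraic curve has finitely many pieces.

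\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (1) and (2) follow from Corollary~\ref{cor:expansion}, item (3) is in Proposition~\ref{prop:alignment}, and item (4) is Theorem~\ref{thm:global}.
\end{proof}

\subsection*{Structure of this paper}
Section~\ref{sec:prelim} introduces the coordinates. Section~\ref{sec:expansion} derives the transition formula \eqref{eq:H}, determines its sign, and deduces uniform expansion. Section~\ref{sec:sing} treats the singularity curves. Section~\ref{sec:ergodic} proves local and then global ergodicity.

\subsection*{Sources of the ideas}
The section, the cones and much of the notation come from \cite{FH25}. The division into three cases, and the use of neighboring reflections on $\Gamma_r$ to handle nearly tangential collisions, come from \cite{BZZ,JZ}. Uniformly strict invariance is mentioned as a possible route to expansion in \cite[Section 1]{FH26a}, but is not pursued there. Line coordinates are classical \cite{Tab}, and the growth of a quadratic form under positive matrices is Wojtkowski's \cite{Woj85}. Section~\ref{sec:ergodic} is a two-dimensional version of the method of Sinai and Chernov \cite{Sin70,SC} as organized by Liverani and Wojtkowski \cite{LW}; the tail bound and the counting of squares are their ideas. No result of \cite{BZZ,JZ,FH25,FH26a,FH26b} is used.

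\section{Preliminaries}\label{sec:prelim}

Throughout, the hypotheses of Theorem~\ref{thm:main} hold, $r=1$, and $s=\sin\phi_*$. Thus $s<0.7$ and $R>200$.

\begin{notation}[Table and phase space]
The centers are $O_r=(0,0)$ and $O_R=(0,b)$. A circle with center $O$ and radius $\rho$ is parametrized by $O+\rho(\sin\phi,-\cos\phi)$. The arc $\Gamma_r$ is $\phi_*\le\phi\le2\pi-\phi_*$, and $\Gamma_R$ is $|\phi|\le\Phi_*$, where
\[
R\sin\Phi_*=s,\qquad R\cos\Phi_*=b+\cos\phi_*.
\]
In particular, $R-b\ge\cos\phi_*>1/2$. The arc $|\phi|<\phi_*$ of the unit circle is the \emph{gap}.

The phase space $M=M_r\sqcup M_R$ consists of two rectangles with coordinates $(\phi,\theta)$, where $\theta\in[0,\pi]$ is the angle from the counterclockwise tangent to the outgoing velocity. The line of motion cuts from the circle a chord of half-length $d=\rho\sin\theta$. The billiard map $\F$ preserves the measure $\mu$ with density $\rho\sin\theta$. The involution $I(\phi,\theta)=(\phi,\pi-\theta)$ preserves $\mu$ and satisfies $I\F=\F^{-1}I$; see \cite[Chapter 2]{CM}.
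\end{notation}

\begin{notation}[Singularities]
A \emph{collision} is always a reflection away from the corners, and a trajectory that reaches a corner stops. Since the table is strictly convex, this is the only way for an iterate to be undefined at an interior point of $M$. Each $\F^n$ is smooth on its open domain.

Let $\Sigma$ be the set of points on the vertical sides of $M_r$ and $M_R$ whose velocity points into the interior of the table. It consists of four segments, which represent the rays issuing from the corners. Applying $\F^k$ wherever it is defined, put
\[
\Sing_{-n}=\bigcup_{k=1}^n\F^k\Sigma,\qquad \Sing_n=I\Sing_{-n}.
\]
These are the sets of interior points at which $\F^{-n}$ and $\F^n$, respectively, are undefined. The curves $\F^k\Sigma$ and $I\F^k\Sigma$ are the \emph{past} and \emph{future singularity curves}.
\end{notation}

\begin{notation}[Runs, passages, and the section]\label{not:runs}
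A \emph{run} is a maximal string of consecutive collisions with $\Gamma_r$. A \emph{passage} is a maximal string of consecutive collisions with $\Gamma_R$. A \emph{segment} is a straight piece of a trajectory. A run with $n$ collisions has $n+1$ segments, counting the one that enters it and the one that leaves it, and we number them $0,\dots,n$.

The section $\hM$ contains one point from each finite run: its next-to-last collision, or its only collision if $n=1$. Let $\hM^\circ\subset\hM$ be the open set of points whose run is both preceded and followed by a passage.
\end{notation}

Every passage is finite. The positions in a run follow a rotation of the unit circle, whose orbits are periodic or dense. So a run that has a first or a last collision is finite. Consequently, \emph{a trajectory that contains a passage or issues from a corner has, in each direction of time, either a corner or infinitely many runs.} Almost every trajectory has infinitely many runs in both directions, so $\hM$ is a global section.

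\begin{definition}[Line coordinates]
Let a segment have direction $e=(\cos\psi,\sin\psi)$, and put $e^\perp=(\sin\psi,-\cos\psi)$. For a point $O$, let $p_O=\langle P-O,e^\perp\rangle$, where $P$ is any point of the segment. A tangent vector to $M$ is an infinitesimal variation of a trajectory. On each segment it determines the numbers
\[
v=d\psi,\qquad u_O=-dp_O.
\]
We write $u=u_{O_r}$ and $Q=uv$. Time reversal changes the sign of $Q$.
\end{definition}

At a collision $(\phi,\theta)$ with a circle centered at $O$, the outgoing and incoming segments have $\psi=\phi\pm\theta$, and both have $p_O=\rho\cos\theta$. For a tangent vector $dx=(\xi,\eta)=(d\phi,d\theta)$ they therefore have $v^\pm=\xi\pm\eta$ and $u_O=\eta\rho\sin\theta$. Also, $e^\perp$ has derivative $e$ with respect to $\psi$. This gives two rules, each a shear of determinant $1$:
\begin{align}
\text{reflection:}&\quad u_O\text{ is unchanged},\quad v^+=v^-+2u_O/d;\label{eq:reflect}\\
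\text{change of center:}&\quad u_{O'}=u_O+\langle O'-O,e\rangle v.\label{eq:center}
\end{align}
We use the norm
\begin{equation}\label{eq:norm}
\|dx\|=|\xi|+|\eta|=\max(|v^-|,|v^+|),
\end{equation}
which is within a factor $\sqrt2$ of the Euclidean norm.

At $x\in M_r$, we take as coordinates of $dx$ the values $(u,v)=(\eta\sin\theta,\,\xi-\eta)$ on the \emph{incoming} segment. Then
\[
C_x=\{Q\ge0\}\qquad\text{and}\qquad |Q(dx)|\le\|dx\|^2.
\]
Along a run, $u$ is constant and $v$ moves in the direction of the sign of $u$.

\section{Expansion estimates}\label{sec:expansion}

\subsection{A formula for the transition}
Consider a passage with $m\ge1$ collisions, all at the angle $\theta_1$. It is entered from a point $x_0=(\phi_0,\theta_0)$ of $M_r$ and is followed by a point $x_2=(\phi_2,\theta_2)$ of $M_r$. We allow either of these to be at a corner. Put $d_0=\sin\theta_0$, $d_1=R\sin\theta_1$ and $d_2=\sin\theta_2$. Let $\tau_0$ and $\tau_1$ be the lengths of the entering and leaving segments, and let
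\[
\ell=\tau_0+2(m-1)d_1+\tau_1
\]
be the total length. The table lies in both disks, so
\begin{equation}\label{eq:tau}
\tau_0\le2\min(d_0,d_1),\qquad \tau_1\le2\min(d_1,d_2).
\end{equation}

Take a variation with $(u,v)=(t,1)$ on the entering segment, and let $(u',v')$ be its value on the leaving segment. For real $t'$ set
\[
a=d_0+d_1-\tau_0-t,\qquad a'=d_2+d_1-\tau_1-t',\qquad \kappa=2m/d_1.
\]
The number $\langle O_R-O_r,e\rangle$ is the signed distance between the midpoints of the two chords. It equals $\tau_0-d_0-d_1$ on the entering segment and $d_1+d_2-\tau_1$ on the leaving one. So \eqref{eq:center} gives $u_{O_R}=-a$, and then \eqref{eq:reflect} and \eqref{eq:center} give
\begin{equation}\label{eq:H}
v'=1-\kappa a,\qquad H(t,t'):=u'+t'v'=\kappa aa'-a-a'.
\end{equation}
In the next run, $u=H(t,0)$ throughout, and by \eqref{eq:reflect}
\begin{equation}\label{eq:segtwo}
v=v'+\frac{4u'}{d_2}=\frac4{d_2}H\Big(t,\frac{d_2}4\Big)\quad\text{on segment }2.
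\end{equation}
So it is enough to control the sign and size of $H$.

\subsection{Control of the transition}
Call the passage \emph{steep} if $d_1\ge4$ and \emph{shallow} otherwise. If $m\ge2$, or if the passage begins or ends at a corner, then one of its segments is a chord of $\Gamma_R$. In that case $d_1\le s$, and the passage is shallow.

\begin{lemma}[Shallow passages follow the chord $AB$]\label{lem:geometry}
For a shallow passage, $\ell\ge2s$ and $d_0,d_2\ge0.45\,\ell$. Each run adjacent to it has at least four collisions.
\end{lemma}

\begin{proof}
By the mirror symmetry of the table we may assume $\theta_1<\pi/2$. Put $\alpha=s/30$. Every segment of the passage has a direction $\psi$ with
\[
|\psi|\le\Phi_*+\theta_1\le\sin^{-1}(s/R)+\sin^{-1}(4/R)\le5/R\le\alpha.
\]
The leaving segment lies on a chord of the unit circle. This chord starts in the gap, at the position $\psi-\theta_2$, and ends on $\Gamma_r$, at $\phi_2=\psi+\theta_2$. Hence $\psi-\theta_2\ge-\phi_*$ and $\psi+\theta_2\ge\phi_*$, which gives
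\[
|\theta_2-\phi_*|\le\alpha,\qquad \phi_*\le\phi_2\le\phi_*+2\alpha.
\]
Symmetrically, $|\theta_0-\phi_*|\le\alpha$ and $\phi_*\le2\pi-\phi_0\le\phi_*+2\alpha$.

Thus $d_0,d_2\ge s-\alpha$, and the horizontal displacement from $x_0$ to $x_2$ is between $2s$ and $2s+4\alpha$. So $2s\le\ell\le(2s+4\alpha)/\cos\alpha$, and
\[
\frac{d_0}\ell,\ \frac{d_2}\ell\ \ge\ \frac{29}{64}\cos\alpha>0.45.
\]
Finally, $\phi_*+\alpha<\pi/4$ implies $\phi_2+6\theta_2\le7\phi_*+8\alpha<2\pi-\phi_*$. So a run that starts at $x_2$ has at least four collisions. The same holds for a run that ends at $x_0$.
\end{proof}

Two consequences will be used. First, for a shallow passage with $t\le d_0/4$ and $t'\le d_2/4$,
\begin{equation}\label{eq:third}
d_0-t,\ d_2-t'\ \ge\ \frac\ell3+\varepsilon,\qquad\text{where }\varepsilon=\frac\ell{240}.
\end{equation}
Second, the incoming segment of a point of $\hM$ has the number $\max(n-2,0)$ in its run. Therefore
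\begin{equation}\label{eq:safe}
\parbox{0.8\textwidth}{\emph{the incoming segment of a point of $\hM$ is never one of the first two segments after a shallow passage, nor one of the last two before a shallow passage.}}
\end{equation}

The next lemma is the main estimate. From now on, $c=s/(6R)$.

\begin{lemma}[Sign of $H$]\label{lem:sign}\hfill
\begin{enumerate}
\item[(a)] If the passage is steep and $0\le t\le d_0/2$, then $u'\le-c$ and $v'\le-1/4$.
\end{enumerate}
If the passage is shallow, $0\le t\le d_0/4$ and $0\le t'\le d_2/4$, then:
\begin{enumerate}
\item[(b)] $H(t,t')\le-c$ if $m=1$;
\item[(c)] $H(t,t')\ge c$ if $m\ge2$;
\item[(d)] $H(d_0,t')<0$ if the passage begins at a corner.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Cases} (a) \emph{and} (b). Here $m=1$, and in case (a) we take $t'=0$. Put
\[
q=\tau_0-d_0+t,\qquad q'=\tau_1-d_2+t',\qquad \lambda=q+q'.
\]
Then $a=d_1-q$ and $a'=d_1-q'$. Since $4qq'\le\lambda^2$, formula \eqref{eq:H} gives
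\begin{equation}\label{eq:mirror}
v'=\frac{2q}{d_1}-1,\qquad -H=\lambda-\frac{2qq'}{d_1}\ge\lambda\Big(1-\frac{\lambda}{2d_1}\Big).
\end{equation}
Let $P$ be the point of collision, $\nu$ the outer unit normal there, and $e,e'$ the incoming and outgoing directions. Then $\tau_0-d_0=\langle P-O_r,e\rangle$, $\tau_1-d_2=-\langle P-O_r,e'\rangle$, and $e-e'=2\nu\sin\theta_1$. Hence
\[
\lambda\ge2\sin\theta_1\,\langle P-O_r,\nu\rangle\ge2\sin\theta_1\,(R-b)\ge d_1/R.
\]
In case (a), \eqref{eq:tau} gives $q\le3/2$ and $q'\le1$, so $v'\le-1/4$ and $\lambda\le5/2$. In case (b), \eqref{eq:third} and \eqref{eq:tau} give $\lambda\le\ell/3$ and $d_1\ge\ell/4\ge s/2$. So in both cases $\lambda\le4d_1/3$ and $d_1\ge s/2$. Now \eqref{eq:mirror} yields $-H\ge\lambda/3\ge d_1/(3R)\ge c$.

\emph{Case} (c). By \eqref{eq:third}, $a\ge d_1+\ell/3-\tau_0+\varepsilon$. Together with $\tau_0\le2d_1$, this shows that
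\begin{equation}\label{eq:abounds}
\tau_0\le\ell/2\ \Longrightarrow\ a\ge d_1/3+\varepsilon,\qquad\quad
\tau_0\le\ell/3\ \Longrightarrow\ a\ge d_1+\varepsilon.
\end{equation}
The same holds for $\tau_1$ and $a'$. We have $\ell\ge\tau_0+2d_1+\tau_1$, where $2d_1$ is the largest of the three terms. So the larger of $\tau_0,\tau_1$ is at most $\ell/2$, and the smaller is at most $\ell/3$. Since $\kappa d_1\ge4$,
\[
\kappa H=(\kappa a-1)(\kappa a'-1)-1\ge3\big(\tfrac13+\kappa\varepsilon\big)-1=3\kappa\varepsilon.
\]
Thus $H\ge\ell/80\ge c$.

\emph{Case} (d). Here $\tau_0=2d_1\ge\tau_1$. So $\tau_1\le\ell/2$, and $a'>d_1/3$ as in \eqref{eq:abounds}. The value $t=d_0$ gives $a=-d_1$, whence $H(d_0,t')=d_1-(2m+1)a'<0$.
\end{proof}

\subsection{Uniform expansion on the section}

\begin{proposition}[Control of $D\hF$]\label{prop:positive}
Let $\hF$ be defined at $x\in\hM$, and let $dx\ne0$ have coordinates $u_0,v_0\ge0$. Let $w$ be the value of $v$ on the last segment of the run of $x$. Then $w\ge\|dx\|\ge u_0+v_0$. There is a sign $\varsigma$, depending only on $x$, such that
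\[
\varsigma u\ge cw\quad\text{and}\quad\varsigma v\ge cw
\]
on all segments of the next run, except possibly the first two if the passage in between is shallow.
\end{proposition}

\begin{proof}
We have $\|dx\|=v_0+2u_0/d_0$ and $w=v_0+2ku_0/d_0$, where $k=1$ for a sole collision and $k=2$ otherwise. This gives the first claim. The passage is entered with the variation $w\cdot(t,1)$, where $0\le t=u_0/w\le d_0/(2k)$.

If the passage is steep, then Lemma~\ref{lem:sign}(a) gives the inequalities on segment $0$ of the next run. If it is shallow, then $k=2$ by Lemma~\ref{lem:geometry}, and Lemma~\ref{lem:sign}(b),(c) and \eqref{eq:segtwo} give them on segment $2$. Further reflections preserve $\varsigma u$ and increase $\varsigma v$.
\end{proof}

\begin{corollary}[Invariance and expansion]\label{cor:expansion}
Put $\Lambda=\sqrt{1+2c^2}$. The cones $C_x$ are strictly invariant under $\hF$. Wherever the iterates are defined,
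\begin{gather}
Q(D\hF\,dx)\ge\Lambda^2Q(dx)\ \text{ if }Q(dx)\ge0,\qquad
Q(D\hF^{-1}dx)\le\Lambda^2Q(dx)\ \text{ if }Q(dx)\le0,\label{eq:Qgrowth}\\
\|D\hF^ndx\|^2\ge Q(D\hF^ndx)\ge c^2\Lambda^{2n-2}\|dx\|^2\quad\text{for }dx\in C_x\text{ and }n\ge1.\label{eq:expansion}
\end{gather}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:positive} and \eqref{eq:safe}, the matrix of $D_x\hF$ in the coordinates $(u,v)$ is $\pm(l_{ij})$ with all $l_{ij}\ge c$. This is strict invariance. The matrix is a product of shears, so its determinant is $1$. Hence for $uv\ge0$,
\[
(l_{11}u+l_{12}v)(l_{21}u+l_{22}v)\ge(l_{11}l_{22}+l_{12}l_{21})uv=(1+2l_{12}l_{21})uv\ge\Lambda^2uv.
\]
In the coordinates $(u,-v)$ the inverse matrix has the same form. This proves \eqref{eq:Qgrowth}. Proposition~\ref{prop:positive} also gives $Q(D\hF\,dx)\ge c^2\|dx\|^2$ for $dx\in C_x$, and \eqref{eq:expansion} follows.
\end{proof}

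We also need to control the iterates between returns.

\begin{corollary}[Intermediate iterates]\label{cor:between}
Let $x$ and $\F^nx$ belong to $\hM$, and let $dx\in C_x$. Suppose that $0\le k<n$ and that exactly $j$ of the points $\F^{k+1}x,\dots,\F^nx$ are in $\hM$. Then
\[
\|D\F^kdx\|\le K\Lambda^{-j}\|D\F^ndx\|,\qquad\text{where }K=\Lambda^2/c^2.
\]
\end{corollary}

\begin{proof}
First consider a single return, and put $\beta=\|D\hF\,dx\|$. List the values of $v$ from the incoming segment of $x$ to the outgoing segment of $\hF x$. By \eqref{eq:reflect} they form three consecutive arithmetic progressions, so $|v|$ is largest at an end of one of these.

The first progression goes from $v_0$ to $w$. Proposition~\ref{prop:positive} gives $|v_0|\le|w|\le\beta/c$, because $|u|\le\beta$ in the run of $\hF x$. In the last progression the step $2\eta$ has size at most $2\beta$. Moreover, $|v|$ increases from segment $0$ on if the passage is steep, and from segment $2$ on if it is shallow. So $|v|\le5\beta\le\beta/c$ throughout this progression. By \eqref{eq:norm}, all intermediate iterates of $dx$ have norm at most $\beta/c$.

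In general, apply this to the first return after time $k$, and \eqref{eq:expansion} to the remaining $j-1$ returns.
\end{proof}

\section{Singularity curves}\label{sec:sing}

\begin{proposition}[Alignment]\label{prop:alignment}
Vary a trajectory that issues from a corner by turning its initial ray about that corner. Then $Q>0$ on every segment of every run, except possibly the first two segments after a shallow passage.

In $\hM$, the tangent vectors of past singularity curves have $Q>0$, and those of future singularity curves have $Q<0$.
\end{proposition}

\begin{proof}
Regard the corner as a point of $\Gamma_r$. The variation has $(\xi,\eta)=(0,1)$ there, so $(u,v)=(\sin\theta,1)$ on the initial ray. If this ray hits $\Gamma_r$, then $Q>0$ on segment $0$ of the first run. If it hits $\Gamma_R$, then $Q>0$ on segment $2$ of the first run, by Lemma~\ref{lem:sign}(d) and \eqref{eq:segtwo}. The inequality persists along the run. By \eqref{eq:safe} it holds at the point of $\hM$ in this run, and Proposition~\ref{prop:positive} carries it to all later runs.

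By time reversal, along a future singularity curve $Q<0$ on every segment of every run, except possibly the last two segments before a shallow passage. Both assertions about $\hM$ now follow from \eqref{eq:safe}.
\end{proof}

\begin{remark}
The condition $Q<0$ on the outgoing segment of a collision says that $\eta(\xi+\eta)<0$. So in $\hM$ the future singularity curves even have slopes in $(-1,0)$, unless the next passage is shallow. This includes the alignment with the negative quadrant that is used in \cite{FH25}.
\end{remark}

\begin{corollary}\label{cor:countable}
Only countably many trajectories go from a corner to a corner.
\end{corollary}

\begin{proof}
One that has no run consists of equal chords of $\Gamma_R$, and it is determined by their number and its starting corner. Any other contains a point of $\hM$. There a curve $\F^k\Sigma$ meets a curve $I\F^{k'}\Sigma$, and it does so transversally by Proposition~\ref{prop:alignment}. There are only countably many such crossings.
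\end{proof}

\begin{lemma}[Regularity]\label{lem:regular}
The sets $\Sing_{\pm N}$ are closed in the interior of $M$. Apart from finitely many points, each is an embedded smooth curve.
\end{lemma}

\begin{proof}
Their complements are the open domains of $\F^{\pm N}$. In terms of Cartesian positions and velocities, $\F$ is a semialgebraic map. So $\Sing_{\pm N}$ is a semialgebraic set of dimension one. Such a set is a finite disjoint union of points and embedded smooth arcs, each arc having finitely many limit points outside itself \cite[Chapter 2]{BCR}.
\end{proof}

Let $\Sigma(\delta)$ be the closed $\delta$-neighborhood of $\Sigma$ in $M$. Its measure is at most a constant times $\delta$. For almost every $z\in M$, let $\sigma_j(z)$ be the $j$th positive time at which the orbit of $z$ is in $\hM$. The next lemma plays the role of the Sinai--Chernov Ansatz.

\begin{lemma}[Slow returns are rare]\label{lem:ansatz}
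For all $j\ge1$ and $h>0$ there is an $N$ such that, for all small $\delta$,
\[
\mu\{z\in\Sigma(\delta)\mid\sigma_j(z)>N\}\le h\delta.
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:countable}, all but countably many points of $\Sigma$ have a forward trajectory with infinitely many runs. Near such a point $\sigma_j$ is bounded, because nearby trajectories follow it for as long as we wish. Choose a compact set of such points whose complement in $\Sigma$ has length less than $h/(2R)$. Then $\sigma_j$ has an upper bound $N$ on a neighborhood of this set. For small $\delta$, the part of $\Sigma(\delta)$ outside this neighborhood has area at most $h\delta/R$. The density of $\mu$ is at most $R$.
\end{proof}

\section{Local ergodicity and global ergodicity}\label{sec:ergodic}

\subsection{Stable and unstable arcs}
Almost every orbit returns to $\hM$ with positive frequency. So \eqref{eq:expansion} gives a positive Lyapunov exponent almost everywhere. The other exponent is its negative, since $\F$ preserves $\mu$. We can therefore use the following result; see \cite[Parts I, II and V]{KS}, and also \cite[Proposition 3.4]{DMM}.

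\begin{theorem}[Katok--Strelcyn]\label{thm:KS}
Let $\F$ be the billiard map of a plane table bounded by finitely many circular arcs, and suppose that its Lyapunov exponents are nonzero almost everywhere. Then almost every $y$ lies on an open $C^2$ arc $V(y)$, depending measurably on $y$, such that $\F^{-1}$ is defined on $V(y)$, $\F^{-1}V(y)\subset V(\F^{-1}y)$, and $\operatorname{dist}(\F^{-n}y,\F^{-n}z)\to0$ as $n\to\infty$ for all $z\in V(y)$. This family is absolutely continuous:
\begin{enumerate}
\item[(i)] If $\mu(Z)=0$, then $Z\cap V(y)$ has length zero for almost every $y$.
\item[(ii)] If $Z$ is a subset of length zero of a $C^2$ arc $\gamma$, then for almost every $y$ the arc $V(y)$ does not cross $\gamma$ transversally at a point of $Z$.
\end{enumerate}
\end{theorem}

We use these arcs only for points $y$ with infinitely many runs in both directions. An \emph{unstable arc through $y$} is an arc that contains $y$ and lies in $\F^nV(\F^{-n}y)$ for some $n\ge0$. A \emph{stable arc} is the image of an unstable arc under $I$. By connectedness, all points of an unstable arc have the same past itinerary, that is, the same sequence of collisions with $\Gamma_r$ and $\Gamma_R$.

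\begin{lemma}\label{lem:tangent}
In $\hM^\circ$, we have $Q\ge0$ along unstable arcs and $Q\le0$ along stable arcs.
\end{lemma}

\begin{proof}
Suppose that $Q<0$ on a compact piece $\gamma\subset\hM^\circ$ of an unstable arc. By \eqref{eq:Qgrowth}, $Q<0$ on each arc $\hF^{-n}\gamma$, and the integral of $\sqrt{|Q|}$ over this arc does not decrease with $n$. Since $Q=\sin\theta\,d\theta\,d(\phi-\theta)$, both $\theta$ and $\phi-\theta$ are monotone along the arc. By the Cauchy--Schwarz inequality, the square of the integral is at most the product of their increments. This product tends to $0$, because the endpoints approach each other. We have a contradiction. For stable arcs use forward iterates.
\end{proof}

\begin{lemma}[Hopf argument]\label{lem:hopf}
Let $\bar g$ be the Birkhoff average of a continuous function $g$ on $M$. For almost every $y$, the following holds for almost every $y'$: if an unstable arc through $y$ crosses a stable arc through $y'$ transversally, then $\bar g(y)=\bar g(y')$.
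\end{lemma}

\begin{proof}
Let $Z$ be the null set on which the forward and backward averages do not both exist and agree. By (i), for almost every $y$ the set $Z$ has length zero in each of the curves $\F^nV(\F^{-n}y)$. Apply (ii) to the images of these curves under $I\F^k$, $k\ge0$. It shows that for almost every $y'$, no stable arc through $y'$ crosses one of them transversally in $Z$. At a crossing point outside $Z$, the backward average is $\bar g(y)$, the forward average is $\bar g(y')$, and these agree.
\end{proof}

\begin{lemma}[Tail bound]\label{lem:tail}
Every $x\in\hM^\circ$ has a neighborhood $U$ with the following property. For each $h>0$ there is an $N$ such that, for all small $\delta$, every $y\in U$ outside a set $T$ with $\mu(T)\le h\delta$ lies
\begin{itemize}
\item on an unstable arc that, on each side of $y$, has length $\delta$ or ends earlier on $\Sing_{-N}$, and
\item on a stable arc that, on each side of $y$, has length $\delta$ or ends earlier on $\Sing_N$.
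\end{itemize}
\end{lemma}

\begin{proof}
Take $U$ with compact closure in $\hM^\circ$, and $\delta$ less than its distance from the boundary of $\hM^\circ$. For almost every $y\in U$, Poincar\'e recurrence gives $\epsilon>0$ and arbitrarily large $n$ such that $y_n=\F^{-n}y$ is in $\hM$ and $V(y_n)$ extends by at least $\epsilon$ on both sides of $y_n$.

Follow $V(y_n)$ from $y_n$ in either direction, for as long as $\F^n$ is defined and the image $\gamma$ is shorter than $\delta$. The points we pass have the same itinerary as $y_n$ up to time $n$. In particular, they lie in $\hM^\circ$, and their tangent vectors lie in the cones by Lemma~\ref{lem:tangent}. If $n$ is large, Corollary~\ref{cor:between} shows that we travel less than $\epsilon$. So either $\gamma$ attains length $\delta$, or we reach a point where $\F^n$ is undefined. In the latter case $\F^{-n}$ is undefined at the end of $\gamma$, by continuity. This end therefore lies on $\F^k\Sigma$ for some $k\le n$.

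If $k\le N$, then $\gamma$ is as required. Suppose that $k>N$, and define $j$ by $k=\sigma_j(\F^{-k}y)$. The arc $\F^{-k}\gamma$ joins $\F^{-k}y$ to $\Sigma$, and by Corollary~\ref{cor:between} its length is at most $K\Lambda^{-j}\delta$. So $y$ lies in the image of
\[
E_j=\{z\in\Sigma(K\Lambda^{-j}\delta)\mid\sigma_j(z)>N\}
\]
under the map $z\mapsto\F^{\sigma_j(z)}z$. This map preserves $\mu$ on each level set of $\sigma_j$, so the image has measure at most $\mu(E_j)$. Hence the exceptional points $y$ have measure at most $\sum_j\mu(E_j)$.

The $j$th term is at most a constant times $\Lambda^{-j}\delta$, whatever $N$ is. Choose $J$ so that the terms with $j>J$ add up to at most $h\delta/2$. Then use Lemma~\ref{lem:ansatz} to choose $N$ so that the first $J$ terms do as well. This proves the assertion about unstable arcs.

For stable arcs, note that $\F^iIx\in\hM^\circ$ for some $i\in\mathbb Z$. The map $\F^iI$ is a diffeomorphism near $x$ that preserves $\mu$ and changes lengths by a bounded factor. Its inverse takes unstable arcs to stable arcs and $\Sing_{-N}$ into $\Sing_{N+|i|}$. Apply what we have proved at $\F^iIx$, shrink $U$, and adjust $h$, $N$ and $\delta$.
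\end{proof}

\subsection{Local ergodicity}

\begin{theorem}[Local ergodicity]\label{thm:local}
If the backward orbit of $x\in\hM^\circ$ never reaches a corner, then $x$ has a neighborhood on which every invariant function is constant almost everywhere.
\end{theorem}

\begin{proof}
Birkhoff averages of continuous functions are dense among the invariant functions in $L^2$. So it suffices to treat each such average $\bar g$, on a neighborhood that does not depend on $g$.

\emph{Step 1: coordinates.} The cones $D\hF^n(C_{\hF^{-n}x})$ at $x$ are nested. In the coordinates $(u,v)$, each is spanned by two vectors with determinant $1$, whose lengths tend to infinity by \eqref{eq:expansion}. So the cones shrink to a line $E$ in the interior of $C_x$. Choose affine coordinates $(X,Y)$ near $x$ in which $E$ is horizontal. After stretching the $Y$-axis, we may assume that every vector with $Q\le0$ satisfies $|dX|\le|dY|/100$.

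Fix $n$ such that the $n$th cone lies in $|dY|<|dX|/100$. Take an open square $U\subset\hM^\circ$ around $x$ so small that $\hF^{-n}$ is smooth on $U$, this inclusion of cones holds throughout $U$, and Lemma~\ref{lem:tail} applies. Use Proposition~\ref{prop:alignment} and Lemma~\ref{lem:tangent} in $\hF^{-n}U$ and in $U$. They show that, in $U$,
\begin{itemize}
\item unstable arcs and past singularity curves satisfy $|dY|\le|dX|/100$;
\item stable arcs and future singularity curves satisfy $|dX|\le|dY|/100$.
\end{itemize}
From now on, areas and distances refer to $(X,Y)$. On $U$ they are comparable to $\mu$ and to the former distances.

\emph{Step 2: good cells.} Let $U'\subset U$ be any closed square with sides parallel to the axes, and let $L$ be its side length. Cut it into square cells of a small side $\delta$. For a cell $G$, let $7G$ be the concentric square of side $7\delta$. Call a point \emph{long} if it has an unstable arc that extends horizontally by $3\delta$ on both sides, and a stable arc that extends vertically by $3\delta$ on both sides.

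By Lemma~\ref{lem:tail} there is an $N$ such that, for all small $\delta$, there is a set $T$ of area at most $L\delta/200$ with this property: a point of $G\setminus T$ that is not long is joined to $\Sing_{-N}\cap7G$ by an unstable arc, or to $\Sing_N\cap7G$ by a stable arc, of horizontal or vertical extent at most $3\delta$, respectively. Call $G$ \emph{good} if
\begin{enumerate}
\item[(G1)] $T$ covers at most a tenth of $G$, and
\item[(G2)] $\Sing_{-N}\cap7G$ lies in a horizontal strip of height $0.07\delta$, and $\Sing_N\cap7G$ lies in a vertical strip of width $0.07\delta$.
\end{enumerate}
Widen each of these strips by $0.03\delta$ on both sides. Let $G^\circ$ be what remains of a good cell $G$ after removing $T$ and the two widened strips. All points of $G^\circ$ are long, and $G^\circ$ covers at least the fraction $1-0.1-2\cdot0.13=0.64$ of $G$.

Suppose that two good cells $G_1,G_2$ coincide or share a side, and let $y\in G_1^\circ$ and $y'\in G_2^\circ$. The coordinates of $y$ and $y'$ differ by at most $2\delta$. By Step 1, the unstable arc of $y$ crosses the stable arc of $y'$, transversally. Lemma~\ref{lem:hopf} now shows that $\bar g$ is constant almost everywhere on $G_1^\circ\cup G_2^\circ$.

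\emph{Step 3: counting.} There are $L/\delta$ rows of cells and as many columns. At most $L/(20\delta)$ cells fail (G1), so they affect at most $5\%$ of the rows and of the columns.

Consider the finitely many exceptional points of $\Sing_{-N}$ and $\Sing_N$ from Lemma~\ref{lem:regular}. Fix $\epsilon>0$ so small that, for small $\delta$, the cells within distance $\epsilon$ of these points affect at most $5\%$ of the rows and of the columns. Near any other point of $U'$, each of $\Sing_{\pm N}$ is empty or a single arc that satisfies the slope bound of Step 1. By compactness, all remaining cells satisfy (G2) once $\delta$ is small.

So at least $90\%$ of the rows, and at least one column, consist of good cells only. The column connects these rows. By Step 2, $\bar g$ is constant on a set that covers at least the fraction $0.9\cdot0.64>0.57$ of $U'$.

\emph{Step 4: conclusion.} We have shown that on every square $U'\subset U$, the function $\bar g$ takes a single value on more than $57\%$ of the area. Two squares that nearly coincide must have the same value. Any square can be deformed continuously into any other within $U$, so the value is the same for all of them. By the Lebesgue density theorem, $\bar g$ takes this value almost everywhere in $U$.
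\end{proof}

\subsection{Global ergodicity}

\begin{theorem}\label{thm:global}
The billiard map $\F$ is ergodic with respect to $\mu$.
\end{theorem}

\begin{proof}
The collisions with $\Gamma_r$ that are followed by a collision with $\Gamma_R$ form the open parallelogram
\[
\Mout=\{(\phi,\theta)\mid\phi_*<\phi<2\pi-\phi_*,\ |\phi+2\theta-2\pi|<\phi_*\}.
\]
By Corollary~\ref{cor:countable}, every $x\in\Mout$ outside a countable set avoids the corners in the past or in the future. For such an $x$, some backward iterate of $x$ or of $Ix$ satisfies the hypothesis of Theorem~\ref{thm:local}. The conclusion of that theorem is preserved by $I$ and by iterates of $\F$, so it holds at $x$.

A parallelogram remains connected when countably many points are removed. Hence every invariant function is constant almost everywhere on $\Mout$. Almost every orbit visits $\Mout$, so the function is constant almost everywhere on $M$.
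\end{proof}

\begin{remark}[The Bernoulli property]
The argument also gives the Bernoulli property, proved in \cite{FH26b} for the parameters considered there. Lemma~\ref{lem:hopf} holds equally for Birkhoff averages under $\F^n$. So $\Mout$ lies, up to a null set, in one ergodic component $\Omega$ of $\F^n$. The runs that begin at $(\pi,\pi/2)$ and at $(2\pi/3,\pi/3)$ have one and two collisions, respectively, and by Lemma~\ref{lem:geometry} they follow steep passages. Thus the return times $2$ and $3$ to $\Mout$ both occur on open sets. This forces $\F^2\Omega=\Omega=\F^3\Omega$, so $\Omega$ is invariant and has full measure. Therefore all powers of $\F$ are ergodic. A billiard map with nonzero Lyapunov exponents and this property is a K-automorphism \cite[Part II, Theorem 13.1]{KS}, and hence is Bernoulli \cite{CH}.
\end{remark}

\begin{remark}[Limits of the argument]
The constants in \eqref{eq:expansion} depend on $R$, and $\Lambda\to1$ as $R\to\infty$. The method also needs four collisions in each run adjacent to a shallow passage, which confines it to $\phi_*<\pi/4$. We do not prove ergodicity in the whole range $\phi_*<\pi/2$ in which \cite{JZ} establishes hyperbolicity.
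\end{remark}

\end{document}
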